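# The fourth neutrino and the Hubble constant: a sharp upper bound for sterile neutrinos of any mass, spectrum and interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The proposal that a sterile neutrino with the Neutrino-4 mass of 2.7 eV removes the Hubble tension is analyzed. An upper bound on $H_0$ is derived in closed form for an arbitrary energy content of the early Universe. It depends on baryon acoustic oscillation (BAO) data, on the baryon and radiation densities at nucleosynthesis (BBN), and on the maximum of the comoving trace $a^3(\rho-3p)$. The bound is sharp and holds to all orders in the extra energy. It includes the shift of recombination, which is treated rigorously in the three-level model of hydrogen. The scaling $H_0\propto\sqrt{g_*}$ is recovered as the case of equality. It is shown that a stable thermalized 2.7 eV neutrino raises $H_0$ by at most 3.4%, half of the proposed amount. For any sterile sector that does not lose rest mass, current data put the ceiling at $68.6\pm0.9$ (km/s)/Mpc, which is $4.1\sigma$ below the local value. To reach 73.5 (km/s)/Mpc, the comoving trace must at some time exceed the present matter density by more than 10%, for central values of the data.

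## 1. Introduction

The Neutrino-4 experiment reported oscillations with $\Delta m^2_{14}\approx7.3$ eV$^2$ and $\sin^22\theta_{14}\approx0.36$ [1]. Serebrov, Samoilov, Chaikovskii and Zherebtsov [2] found that such a neutrino thermalizes. They then rescaled the Hubble constant as $H_0\propto\sqrt{g_*}$ at fixed $\Omega_m$, obtained an increase of 7%, and concluded that the Hubble tension disappears. The oscillation signal has since been rejected by KATRIN [3], while the tension remains: the local value is $73.50\pm0.81$ (km/s)/Mpc [4]. Here we determine how much *any* sterile sector can add to $H_0$. The answer does not depend on whether the signal is real.

The existing answers are numerical fits of particular models. They cover free-streaming sterile neutrinos [5], massless radiation [6] and a pseudoscalar interaction [7]. The most general fit of stable relics is that of DePorzio, Imig and Shelton [8], who treat free-streaming particles with single-peaked spectra. They also explain qualitatively that a mass reduces the gain in $H_0$. Model-independent studies [9–11] find what change of $H(z)$ is needed. The reconstruction in [10], for example, uses linear response and neglects the shift of recombination.

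Several ingredients used below are known. These are the calibration of BAO by BBN [12], the scaling of $H_0$ with the radiation density [13], and the sound horizon integral for matter and radiation [14]. It is also known that radiation can be added after BBN by the decay or annihilation of massive particles [15–17].

The new results, to our knowledge, are three:

1. a comparison principle for the sound horizon that includes recombination (Section 2);
2. a sharp nonlinear inequality for $H_0$ (Section 3);
3. a proof that a loss of rest mass, or an equivalent excess of the trace, is *necessary*, together with its minimum amount (Section 4).

No assumption is made about the spectra or the perturbations of the new particles. All numbers come from evaluating the displayed formulas.

## 2. The role of the expansion rate in the formation of the sound horizon

### 2.1 Assumptions and notation

We assume the Friedmann equation and a standard photon–baryon plasma with $T=T_0/a$. All other components are arbitrary. Let $\rho$ and $p$ be the total density and pressure, $\rho_{100}$ the critical density for $h=1$, and $\omega_i=\Omega_ih^2$. With $c=1$ and $L=2997.92$ Mpc,

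$$g(a)\equiv\frac{a^4\rho}{\rho_{100}},\qquad H=\frac{\sqrt g}{La^2},\qquad \frac{dg}{da}=\frac{a^3(\rho-3p)}{\rho_{100}}\equiv\mu(a).\tag{1}$$

The last equality is the continuity equation. We call $\mu$ the comoving trace.

We count $a$ from the end of BBN. The earlier period adds less than 0.01 Mpc to the sound horizon and is dropped. Thus

$$g(0)=\omega_r+\omega_1\Delta N.\tag{2}$$

Here $\omega_r=4.1823\cdot10^{-5}$ is the standard radiation density, $\omega_1=5.616\cdot10^{-6}$ is that of one massless neutrino species, and $\Delta N$ is the extra radiation at BBN. The symbol $\omega_m=\Omega_mh^2$ denotes the present rest-mass density of all particles, including sterile neutrinos.

The sound horizon at the baryon drag epoch is

$$r_d=\int_0^{\eta_d}c_s\,d\eta,\qquad d\eta=\frac{L\,da}{\sqrt g},\qquad c_s=\frac1{\sqrt{3(1+R)}},\qquad R=R_0a,\tag{3}$$

where $R_0=3\omega_b/4\omega_\gamma$ and $\omega_\gamma=2.4728\cdot10^{-5}$.

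The drag epoch itself depends on $H(a)$. We describe it by the three-level atom [18], in which the ionized fraction $x$ obeys

$$\frac{dx}{d\eta}=-F,\qquad F=a\,n_H\,\alpha\,C\,\big[x^2-(1-x)s\big],\tag{4}$$

$$s=\frac1{n_H}\Big(\frac{m_eT}{2\pi}\Big)^{3/2}e^{-E_1/T},\qquad C=\frac{\Lambda_{2\gamma}+\Lambda_\alpha}{\Lambda_{2\gamma}+\Lambda_\alpha+\beta},$$

$$\beta=\alpha\Big(\frac{m_eT}{2\pi}\Big)^{3/2}e^{-E_1/4T},\qquad \Lambda_\alpha=\frac{8\pi H}{\lambda_\alpha^3n_H(1-x)}.$$

Here $n_H\propto a^{-3}$, $E_1=13.6$ eV, $\Lambda_{2\gamma}=8.22$ s$^{-1}$ and $\lambda_\alpha=121.6$ nm. The proof uses only one property of the recombination coefficient, $-1\le d\ln\alpha/d\ln T\le0$. The standard fit [19] has this property in the range considered.

The evolution starts at $a_i=1/1601$ from the Saha value $x_i\approx0.9944$ and is followed to $a_f=1/200$. The drag epoch is defined by $\tau=1$, where

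$$\tau(\eta)=\int_\eta^{\eta_f}\frac{a\,n_H\,x\,\sigma_T}{R}\,d\eta'.\tag{5}$$

### 2.2 A slower expansion cannot shorten the sound horizon

At a fixed drag redshift this would be obvious from (3). But a slower expansion also lets recombination proceed further at a given redshift, so the two effects must be compared.

Consider two histories with the same baryon density and helium fraction, such that $H(a)\le\bar H(a)$ for $a\le a_f$. A bar marks the faster history. We impose conditions on this history only:

(i) $a^3\bar H$ is non-decreasing on $[a_i,a_f]$;

(ii) its drag epoch $\bar a_d$ lies in $(a_i,a_f)$, and $C\le3/4$ when evaluated at $a=\bar a_d$, $x=x_i$, $H=\bar H(\bar a_d)$.

*Step 1: $x$ as the time variable.* The bracket in (4) vanishes on the Saha curve, which decreases strictly with $a$. A solution has zero slope on this curve, so it cannot return to the curve from above. Hence $F>0$ for $a>a_i$, and each solution can be inverted to give $a(x)$ or $\bar a(x)$.

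*Step 2: ordering of the solutions.* Since $\Lambda_\alpha\propto H$, the factor $C$ increases with $H$, while $C/H$ decreases. Therefore $dx/da=-F/(a^2H)$ is at least as negative for $H$ as for $\bar H$. The comparison theorem for scalar differential equations gives $x(a)\le\bar x(a)$. It follows that

$$a(x)\le\bar a(x),\qquad x(a_f)\le\bar x(a_f).\tag{6}$$

*Step 3: ordering of the drag epochs.* In terms of $x$, equation (5) reads

$$\tau(x)=\int_{x(a_f)}^x\frac{x'\,dx'}{G},\qquad G=\frac{R\,\alpha\,C}{\sigma_T}\big[x^2-(1-x)s\big].$$

Fix $x$ and put $H=\bar H(a)$. As $a$ grows, $R$ and $\alpha$ do not decrease, $s$ and $\beta$ decrease, and $\Lambda_\alpha$ does not decrease by (i). So $G$ increases with $a$. It also increases with $H$. Using (6),

$$G\big(a(x),x;H\big)\le G\big(a(x),x;\bar H\big)\le G\big(\bar a(x),x;\bar H\big).\tag{7}$$

The slower history thus has a larger integrand and a wider range of integration. Hence $\tau(x)\ge\bar\tau(x)$, and the ionized fractions at the drag epoch satisfy $x_d\le\bar x_d$.

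*Step 4: ordering of the sound horizons.* Take $a_i\le a\le\bar a_d$, $x\le x_i$ and $H=\bar H(a)$. The factor $C$ increases with both $a$ and $x$, so $C\le3/4$ by (ii). Also $E_1/4T\ge9$. At fixed $x$ we then have

$$\frac{\partial\ln(an_H\alpha C)}{\partial\ln a}\ge-2+(1-C)\Big(\frac{E_1}{4T}+\frac12\Big)\ge-2+\frac{9.5}{4}>0.$$

The bracket in (4) increases with $a$, and $c_s$ decreases. Consequently (7) also holds with $F/c_s$ in place of $G$, for $\bar x_d\le x<x_i$. Now

$$r_d=\int_0^{a_i}\frac{c_s\,da}{a^2H}+\int_{x_d}^{x_i}\frac{c_s\,dx}{F}.$$

In both terms the slower history has the larger integrand, and its range of integration is at least as wide.

We have proved that **if $H\le\bar H$ and conditions (i) and (ii) hold, then**

$$r_d\ge\bar r_d.\tag{8}$$

The slower history need not be close to the faster one, or even monotonic.

All the faster histories used below have $\bar g=A+Ba$ for $a\ge a_i$, with $0<A\le5\cdot10^{-5}$ and $0<B\le0.2$. Condition (i) is then evident. Their drag redshifts exceed 1050. At $z=1050$ and $x=x_i$ one finds $\beta\approx270$ s$^{-1}$ and $\Lambda_\alpha<700$ s$^{-1}$. Thus $C<0.73$, and (ii) holds.

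## 3. Analysis of the constraint on the Hubble constant

### 3.1 The general inequality

Uncalibrated BAO data determine $\Omega_m$ and the product $hr_d$. We regard these two quantities as given.

Let $\bar g\ge g$ be any majorant that satisfies (i) and (ii). Let $a_d$ be its drag epoch, or any earlier moment, and put $R_d=R_0a_d$. Choose a number $\Omega_*>0$ and define

$$X=\frac{hr_d}{2L}\sqrt{3R_0\Omega_*},\qquad \sqrt{R_e}=\frac{\sqrt{1+R_d}-\cosh X}{\sinh X}.\tag{9}$$

We require $\cosh X<\sqrt{1+R_d}$.

Definition (9) means that $\sqrt{1+R_d}=\cosh X+\sqrt{R_e}\sinh X$. Squaring gives $\sqrt{R_d+R_e}=\sinh X+\sqrt{R_e}\cosh X$. The sum of these two roots is $e^X(1+\sqrt{R_e})$, so

$$\int_0^{R_d}\frac{dR}{\sqrt{(1+R)(R+R_e)}}=2\ln\frac{\sqrt{1+R_d}+\sqrt{R_d+R_e}}{1+\sqrt{R_e}}=2X.\tag{10}$$

Write $\bar g=\Omega_*h^2\,[R+\kappa(R)]/R_0$, which defines $\kappa$. Then (3) and (8) give

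$$2X\ge\int_0^{R_d}\frac{dR}{\sqrt{(1+R)(R+\kappa)}}.\tag{11}$$

A convex function lies above its tangent, so

$$(R+\kappa)^{-1/2}\ge(R+R_e)^{-1/2}-\tfrac12(\kappa-R_e)(R+R_e)^{-3/2}.$$

Insert this in (11) and subtract (10). The result is $\langle\kappa\rangle\ge R_e$. The brackets denote the mean over $0<R<R_d$ with weight $W$ and normalization $Z$:

$$W=\frac1{(1+R)^{1/2}(R+R_e)^{3/2}},\qquad Z=\int_0^{R_d}W\,dR=\frac2{1-R_e}\Bigg[\frac1{\sqrt{R_e}}-\sqrt{\frac{1+R_d}{R_d+R_e}}\Bigg].\tag{12}$$

Returning to $\bar g$, we obtain **the general inequality**

$$h^2\le\frac{R_0}{\Omega_*R_e}\,\big\langle\,\bar g(a)-\Omega_*h^2a\,\big\rangle.\tag{13}$$

Nothing has been expanded in a small parameter. Equality holds when $g=\bar g$ is linear with slope $\Omega_*h^2$ and $a_d$ is its drag epoch.

For $\Omega_*=\Omega_m$ and $\bar g=\omega_r+\omega_ma+\omega_1N(a)$, inequality (13) becomes

$$\frac{H_0^2}{H_3^2}\le1+0.1343\,\langle N\rangle,\qquad H_3=100\sqrt{\frac{R_0\,\omega_r}{\Omega_mR_e}}\ \text{(km/s)/Mpc}.\tag{14}$$

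Here $H_3$ is the value for three massless neutrinos. Massless radiation has constant $N$ and gives equality, which is the scaling $H_0\propto\sqrt{g_*}$ of [2]. In general, the number of species at BBN must be replaced by the mean $\langle N\rangle$. This mean is accumulated around matter–radiation equality.

### 3.2 The role of the rest mass

Suppose that for some $\varepsilon\ge0$

$$\mu(a)\le(1+\varepsilon)\,\omega_m\qquad\text{for }a\le a_f.\tag{15}$$

Integrating (1) from the initial value (2) gives $g\le\omega_r+\omega_1\Delta N+(1+\varepsilon)\omega_ma$. Take this line as $\bar g$ and put $\Omega_*=(1+\varepsilon)\Omega_m$ in (13). This yields **the main result**, with $H_0$ in (km/s)/Mpc:

$$\boxed{\,H_0\le100\sqrt{\frac{R_0(\omega_r+\omega_1\Delta N)}{(1+\varepsilon)\Omega_m}}\;\frac{\sinh X}{\sqrt{1+R_d}-\cosh X},\qquad X=\frac{hr_d}{2L}\sqrt{3R_0(1+\varepsilon)\Omega_m}\,}\tag{16}$$

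The bound cannot be improved under hypothesis (15). For $\varepsilon=0$ it is attained by cold matter and massless radiation. For $\varepsilon>0$ it is attained by adding a cold component of density $\varepsilon\omega_m$ that decays to dark radiation just after $a_f$.

Condition (15) has a simple meaning for a gas of particles whose interactions act through collisions. For arbitrary distribution functions $\varphi_j$,

$$\rho-3p=\sum_j\int\frac{d^3k}{(2\pi)^3}\,\frac{m_j^2}{E_j}\,\varphi_j\le\sum_jm_jn_j.\tag{17}$$

So $\mu$ never exceeds the comoving rest-mass density. The cosmological constant adds about $10^{-6}\omega_m$ to $\mu$ at $a_f$ and is neglected.

It follows that **(16) holds with $\varepsilon=0$ whenever the comoving rest mass never exceeds its present value.** This covers any number of stable sterile neutrinos with any masses, spectra and chemical potentials. It allows elastic secret interactions of any strength, energy exchange with active neutrinos, and conversion of active neutrinos into heavier sterile ones after BBN. For a given $\Delta N$, no such sector raises $H_0$ more than massless radiation does.

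## 4. Constraints on sterile neutrinos from BAO and nucleosynthesis

### 4.1 Input data

In flat $\Lambda$CDM, DESI DR2 gives $\Omega_m=0.2975\pm0.0086$ and $hr_d=101.54\pm0.73$ Mpc, with correlation $-0.92$ [20]. Helium and deuterium alone give $\omega_b=0.02216\pm0.00045$ and $\Delta N=-0.059\pm0.092$ [21, Table 2]. If $\Delta N\ge0$ is imposed, the 95% limit is $\Delta N<0.15$. The central value of $\omega_b$ corresponds to $R_0=672.11$.

We need the drag redshift only for the majorants, which recombine as ordinary $\Lambda$CDM models with extra radiation. We take it from standard calculations: $z_d=1059.94$ at the Planck parameters [22], with $z_d\propto\omega_b^{0.05}B^{0.01}$ from the fit in [23]. Rounding upward to allow for the extra radiation, we use $z_d=1061$ for $B\le0.16$ and $z_d=1063$ for $B\le0.19$.

One unit of $z_d$ changes the bound by 0.12%. Through $B$, the right-hand side of (16) grows only as $h^{0.03}$, so large values of $h$ cannot evade the bound.

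As a check, take the Planck values $\omega_b=0.02237$, $\omega_b+\omega_c=0.14237$ (as the matter density), $r_d=147.09$ Mpc, $h=0.6736$ and $N_{\rm eff}=3.046$ [22]. The right-hand side of (16) is then 67.35, in agreement with the input 67.36.

With the DESI and BBN data we obtain $R_d=0.63287$, $R_e=0.1994$ and $H_3=68.83$ (km/s)/Mpc. Differentiating (16) gives

$$H_3\propto(hr_d)^{1.99}\,\Omega_m^{0.49}\,\omega_b^{0.26}.$$

The BAO error is therefore 0.57% and the error from $\omega_b$ is 0.52%. Together they amount to $\pm0.5$ (km/s)/Mpc.

Table 1. The bound (16) for central values of $\Omega_m$, $hr_d$ and $\omega_b$.

| $\Delta N$ | $\varepsilon$ | $z_d$ | $X$ | $\sqrt{R_e}$ | Bound, (km/s)/Mpc |
|---|---|---|---|---|---|
| −0.059 | 0 | 1061 | 0.41477 | 0.44657 | 68.56 |
| 0 | 0 | 1061 | 0.41477 | 0.44657 | 68.83 |
| 0.15 | 0 | 1061 | 0.41477 | 0.44657 | 69.52 |
| 0.15 | 0.03 | 1061 | 0.42095 | 0.43351 | 70.57 |
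| 0.15 | 0.10 | 1063 | 0.43502 | 0.40379 | 73.31 |
| 0 | 0.12 | 1063 | 0.43896 | 0.39603 | 73.34 |

### 4.2 Sterile neutrinos that keep their rest mass

Here $\varepsilon=0$, and the first row of Table 1 applies. The error of $\Delta N$ contributes 0.62%. It is correlated with the error of $\omega_b$, so we conservatively add these two linearly. We then add the BAO error in quadrature and find

$$H_0\le H_{\max},\qquad H_{\max}=68.6\pm0.9\ \text{(km/s)/Mpc}.\tag{18}$$

This ceiling is $4.1\sigma$ below the local measurement [4]. It applies to the whole class described in Section 3.2 and uses no CMB anisotropy data.

### 4.3 The thermalized neutrino with a mass of 2.7 eV

Now set the helium limit aside and take $\Delta N=1$, as in [2]. As there, the baryon density is held fixed. The two heavy sterile states of [2] are cold and belong to $\omega_m$.

Consider a free-streaming relic of mass $m$, with present momenta $q$ and any distribution $\varphi(q)$. Its rest mass is already counted in $\omega_ma$. The remaining part of $g$ is proportional to

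$$\int d^3q\,\varphi\,\Big(\sqrt{q^2+m^2a^2}-ma\Big)=\int d^3q\,\varphi\,q\;\psi\Big(\frac q{ma}\Big),\qquad\psi(u)=\frac{\sqrt{1+u^2}-1}{u}.$$

The derivative $\psi'=[\sqrt{1+u^2}\,(1+\sqrt{1+u^2})]^{-1}$ decreases, so $\psi$ is concave. Jensen's inequality with the weight $q\varphi$ shows that the relic contributes at most $\omega_1\Delta N\,K(a)$, where

$$K(a)=\sqrt{1+t^2}-t,\qquad t=\frac{ma}{\tilde q},\qquad\tilde q=\frac{\int d^3q\,q^2\varphi}{\int d^3q\,q\,\varphi}.\tag{19}$$

Active neutrinos contribute at most their massless energy plus their rest mass.

For the Fermi–Dirac spectrum, $\tilde q=4.106\,T_{\nu0}$ with $T_{\nu0}=1.676\cdot10^{-4}$ eV. For $m=2.7$ eV this gives $t=R/0.1714$, so $t=1$ at $z\approx3900$.

We enlarge $K$ by holding it constant for $R\ge0.40$. This point precedes $a_i$, so the majorant is linear during recombination. Both $K$ and $W$ are positive, non-increasing and convex in $R$. Their product is therefore convex, and the trapezoid rule overestimates its integral.

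Table 2. Values used for the upper estimate of $\langle K\rangle$.

| $R$ | 0 | 0.02 | 0.04 | 0.07 | 0.10 | 0.15 | 0.20 | 0.30 | 0.40 | 0.633 |
|---|---|---|---|---|---|---|---|---|---|---|
| $K$ | 1 | 0.890 | 0.793 | 0.672 | 0.574 | 0.454 | 0.370 | 0.266 | 0.205 | 0.205 |
| $W$ | 11.231 | 9.635 | 8.371 | 6.914 | 5.820 | 4.515 | 3.617 | 2.485 | 1.821 | 1.030 |

The trapezoid sum is 1.079, and (12) gives $Z=2.095$. Hence $\langle K\rangle<0.52$, and (14) yields

$$H_0\le1.0344\,H_3=71.2\ \text{(km/s)/Mpc}.\tag{20}$$

A massless species would raise $H_0$ by 6.5%. **The 2.7 eV neutrino counts as at most 0.52 of a massless species and raises $H_0$ by at most 3.4%.** The 7% correction of [2] therefore does not hold at this mass, however the neutrino clusters.

### 4.4 Sterile neutrinos that decay or annihilate

The last two rows of Table 1 give a condition on every model covered by Section 2.1, including early dark energy. **To reach $H_0=73.5$ (km/s)/Mpc with $\Delta N\le0.15$, it is necessary that**

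$$\max_{a\le a_f}\ \frac{a^3(\rho-3p)}{\rho_{m,0}}>1.10.\tag{21}$$

For $\Delta N=0$ the threshold is 1.12. The errors of the BAO data, of $\omega_b$ and of the local $H_0$ move these thresholds by about $\pm0.03$. For a gas of particles, (17) shows that this excess must be rest mass that is later destroyed.

Let us apply this to a 2.7 eV neutrino with arbitrary decay or annihilation channels within the dark and neutrino sectors. Suppose that its comoving number never exceeds $f$ times that of one standard species. Suppose also that the other particles satisfy the rest-mass condition of Section 3.2. Then

$$\mu\le\omega_m+0.029f,\qquad 0.029=\frac{2.7\ \text{eV}}{93.14\ \text{eV}}.$$

Three conclusions follow.

1. If the neutrino is produced before neutrino decoupling with a thermal spectral shape and is not replenished, then $f=\Delta N\le0.15$. For $h\ge0.70$ this gives $\varepsilon\le0.03$. By Table 1, $H_0\le70.6$ (km/s)/Mpc, **whatever the lifetime and decay products**.

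2. To reach 73.5 (km/s)/Mpc with $\Delta N\le0.15$, condition (21) requires $0.029f>0.10\,\omega_m=0.0161$. Hence $f>0.55$. With a thermal spectral shape, most of this population must appear after BBN.

3. If the neutrinos are gone by $a_x=1/(1+z_x)$, integration of (1) shows that (14) applies with the constant $N=\Delta N+0.029fa_x/\omega_1$. For $z_d=1063$ we have $H_3=69.00$ (km/s)/Mpc, so reaching 73.5 requires $N>1.00$. With $\Delta N\le0.15$ this gives $1+z_x<6100f$.

### 4.5 Limits of the analysis

Inequality (8) is proved for the three-level atom, not for a full multilevel calculation. If the drag redshift is instead held fixed, as is customary, Section 3 follows without (8). Modified gravity, modified atomic physics and energy injection into photons lie outside the assumptions.

The numbers use the flat $\Lambda$CDM fit of BAO and standard weak rates at BBN. With another late-time model, or with an electron-neutrino asymmetry that masks $\Delta N$, formula (16) remains valid but its inputs must be refitted.

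For a specified model, a full CMB fit is more restrictive. An example is $N_{\rm eff}=2.990\pm0.070$ for massless radiation [6]. The gain here is that one inequality covers all the models at once. The conditions of Section 4.4 are necessary only, and we do not claim that a model meeting them fits the CMB.

## 5. Conclusions

1) In the three-level atom, a slower expansion never shortens the sound horizon under conditions (i) and (ii), even when the shift of recombination is included.

2) The scaling $H_0\propto\sqrt{g_*}$ is extended to the sharp inequalities (13) and (16), which hold for an arbitrary energy content.

3) A stable thermalized neutrino of mass 2.7 eV raises $H_0$ by at most 3.4%.

4) For all sterile sectors that keep their rest mass, BAO and BBN give a ceiling of $68.6\pm0.9$ (km/s)/Mpc.

5) A 2.7 eV neutrino with a thermal spectral shape, produced before neutrino decoupling within the helium limit and not replenished, gives at most 70.6 (km/s)/Mpc, whatever its later fate.

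6) Within the stated assumptions, reaching 73.5 (km/s)/Mpc requires a comoving trace more than 10% above the present matter density.

One scenario for the fourth neutrino is left open by these bounds. It must reach more than half of the thermal number density without raising $\Delta N$ above 0.15, survive to $1+z<6100f$, and then be destroyed. Testing this scenario requires the evolution of perturbations.
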